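\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lor}{\mathcal{L}_{or}}
\newcommand{\Ld}{\mathcal{L}_{\delta}}
\newcommand{\dd}{\delta\text{-}\!\dim}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Least types and closed ordered differential fields]{Least types and strong density of definable types in closed ordered differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

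\begin{abstract}
Brouette, Cubides Kovacsics and Point proved that every non-empty definable set $X$ in a closed ordered differential field contains a type which is definable over a code for $X$ and has the $\delta$-dimension of $X$. We give a short proof: among the types of full $\delta$-dimension in $X$, take the lexicographically least one. The argument treats all arities at once, and the only result on CODF it needs is Singer's model completion theorem. Elimination of imaginaries follows in a few lines.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Hrushovski \cite{Hru14} and Johnson \cite{Joh16}, a standard way to code a definable set $X$ has been to find a definable type in $X$ and to code that type instead. For this the type must be definable over a code for $X$, or at least over the algebraic closure of one. Brouette \cite{Bro17} showed that definable types are dense in the theory CODF of closed ordered differential fields. Brouette, Cubides Kovacsics and Point \cite{BCP} then obtained control of both the parameters and the dimension of the type. The purpose of this note is to give a simpler proof of their theorem.

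We compare types lexicographically: first by the cut of the first coordinate, then by the cut of the second coordinate over the first, and so on through all the coordinates and all their derivatives. Every non-empty closed set of types has a least element. No choice is involved, so this element is fixed by every automorphism preserving the set, and there are no parameters to keep track of. Only definability needs an argument (later Proposition \ref{prop:main}).

\begin{prop*}
Let $X$ be a definable set in a model of CODF and let $\Sigma$ be a set of quantifier-free formulas in which $<$ does not occur. If $\Sigma$ is consistent with $X$, then the least type containing $X$ and $\Sigma$ is definable.
\end{prop*}

The reason is that nothing ties the ordering of an ordered differential field to its derivation. We can therefore reorder the differential field generated by a realization so that finitely many derivatives move to the lowest corner of a semialgebraic cell. The least type cannot be lowered, so it is already in that corner, and the type of the corner is definable. Taking $\Sigma$ empty gives the first theorem of \cite{BCP}.

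\begin{mainthm}\label{thm:A}
If $K\models\mathrm{CODF}$ and $C$ is a code for a non-empty definable set $X\subseteq K^n$, then some complete type over $K$ containing $X$ is $C$-definable.
\end{mainthm}

Elimination of imaginaries for CODF, first proved by Point \cite{Poi11}, comes out of the same construction (Theorem \ref{thm:EI}). A lower bound on the differential transcendence degree can be expressed without $<$, so the proposition also gives the main theorem of \cite{BCP}.

\begin{mainthm}\label{thm:B}
If $K\models\mathrm{CODF}$ and $C$ is a code for a non-empty definable set $X\subseteq K^n$, then some complete type $p$ over $K$ containing $X$ is $C$-definable and satisfies $\dd(p)=\dd(X)$.
\end{mainthm}

The only earlier proof of Theorem \ref{thm:B} that we know is the one in \cite{BCP}. It reduces to $n=1$, using that $\dd$ is a fibered dimension function and showing that it is code-definable. By a double induction it then builds a semialgebraic set in which the jets of $X$ are dense \cite[Lemma 1.13]{BCP}. It approximates a generic point of that set by a jet, and it finally modifies the resulting type to reach the right dimension. Such dense envelopes, and the related open core property, have since been developed in greater generality \cite{FK21,CP23,Wan26}. None of these steps is needed here. Besides Singer's theorem \cite{Sin78}, we use only compactness, o-minimal cell decomposition and elementary algebra.

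Several ingredients are not new. The type at the left end of an interval is the one used for o-minimal theories in \cite[Proposition 2.3]{BCP}, and Lemma \ref{lem:cell} iterates it along fibres as in \cite{BCP,Joh16}. Studying a differential type through the field types of its derivatives is standard; see \cite{Bro17,BCP}, and Rideau \cite{Rid19} for a construction of definable types in valued differential fields along these lines. Lemma \ref{lem:tail} is classical differential algebra \cite{Kol73}. The reordering step rests on the familiar link between orderings of a function field and semialgebraic sets of full dimension \cite[Chapter 7]{BCR98}, and it is close in spirit to the open mapping theorem of Elman, Lam and Wadsworth \cite{ELW79}. What we add is the choice of the least type, and the use of its minimality to prove that it is definable.

Section \ref{sec:prelim} fixes notation and states the results we rely on. Least types are introduced in Section \ref{sec:least}, first in o-minimal theories and then in CODF, where they give Theorem \ref{thm:A}. Section \ref{sec:EI} deals with imaginaries. Theorem \ref{thm:B} is proved in Section \ref{sec:dim}, which does not depend on Section \ref{sec:EI}.

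\section{Preliminaries}\label{sec:prelim}

For a model $M$ of a complete theory, $S_n(M)$ is the Stone space of complete $n$-types over $M$, and $[X]$ is the clopen set of types containing a definable set $X\subseteq M^n$. Definable means definable with parameters. We write $\U$ for a monster model. Types over a model, including $\U$, are realized in a sufficiently saturated elementary extension.

\subsection{Codes and definable types}

A \emph{code} for a definable set $X\subseteq\U^n$ is a finite tuple $C$ in $\U^{eq}$ fixed by exactly those automorphisms of $\U$ that preserve $X$. A code for a definable set $X$ in a small model is a code for $X(\U)$. A type $p\in S_n(M)$ is \emph{definable} (resp.\ \emph{$C$-definable}) if, for every formula $\theta(x,z)$, the set
\[
d_p\theta:=\{u\in M^{|z|}:\theta(x,u)\in p\}
\]
is definable (resp.\ $C$-definable).

\begin{lemma}\label{lem:code}
Let $C$ be a code for $X$. A definable type $p\in S_n(\U)$ which is fixed by all automorphisms preserving $X$ is $C$-definable.
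\end{lemma}

\begin{proof}
Each $d_p\theta$ is definable and invariant under $\Aut(\U/C)$, hence $C$-definable.
\end{proof}

\subsection{O-minimal theories and dimension}

Let $M$ be an o-minimal expansion of a dense order without endpoints. Every definable set is a finite union of cells \cite[Chapter 3]{vdD98}. All we need to know about a cell $D\subseteq M^{m+1}$ is that its projection $D'\subseteq M^m$ is a cell, and that the fibres $D_b$, for $b\in D'$, are either all points or all open intervals.

For $p=\tp(b/M)$, let $\dim(p)$ be the number of indices $i$ such that $b_i\notin\dcl(Mb_1\dots b_{i-1})$. This is the least dimension of a definable set in $p$, and $\dim(X)=\max\{\dim(p):p\in[X]\}$; see \cite[Section 1]{Pil88}. If $M$ is a real closed field, then $\dim(p)=\trdeg(M(b)/M)$.

\subsection{Closed ordered differential fields}

Let $\Lor$ be the language of ordered rings and let $\Ld=\Lor\cup\{\delta\}$. An \emph{ordered differential field} is an ordered field with a derivation $\delta$. No compatibility between the two is required.

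\begin{theorem}[Singer \cite{Sin78}]\label{thm:singer}
The theory of ordered differential fields has a model completion, CODF. Its models are real closed, it eliminates quantifiers in $\Ld$, and every ordered differential field embeds in one of its models.
\end{theorem}

Let $K\models\mathrm{CODF}$. We write $S_n^\delta(K)$ for the space of $\Ld$-types, and keep $S_m(K)$ and $\tp$ for $\Lor$-types. Fix $n\geq1$. Every $n$-tuple $a=(a_1,\dots,a_n)$, of elements or of variables, is continued to an infinite sequence by the rule
\[
a_{k+n}:=\delta(a_k).
\]
Thus $K\langle a\rangle:=K(a_1,a_2,\dots)$ is the differential field generated by $a$ over $K$. If $a$ realizes $p\in S_n^\delta(K)$, put
\[
p_m:=\tp(a_1,\dots,a_m/K)\in S_m(K).
\]
The maps $p\mapsto p_m$ are continuous and commute with $\Ld$-automorphisms of $K$. The next observation also appears, for $n=1$, as \cite[Lemma 1.9]{BCP}.

\begin{lemma}\label{lem:jets}
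A type $p\in S_n^\delta(K)$ is determined by the types $p_m$. If every $p_m$ is definable in the ordered field $K$, then $p$ is definable.
\end{lemma}

\begin{proof}
By quantifier elimination and the Leibniz rule, each $\Ld$-formula $\theta(x,z)$ is equivalent to $\theta^*(x_1,\dots,x_m;z,\delta z,\dots,\delta^\ell z)$ for some quantifier-free $\Lor$-formula $\theta^*$. So $d_p\theta$ is the preimage of $d_{p_m}\theta^*$ under the map $u\mapsto(u,\delta u,\dots,\delta^\ell u)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $a$ be an $n$-tuple in a differential field extension of $K$. For all large $m$, the field $K\langle a\rangle$ is purely transcendental over $K(a_1,\dots,a_m)$ (possibly equal to it).
\end{lemma}

\begin{proof}
Put $F_k=K(a_1,\dots,a_k)$, so that $\delta(F_k)\subseteq F_{k+n}$. Suppose $a_k$ is algebraic over $F_{k-1}$, with minimal polynomial $f$. Let $f^\delta$ be obtained by applying $\delta$ to the coefficients of $f$. Differentiating $f(a_k)=0$ gives
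\[
a_{k+n}=-f^\delta(a_k)/f'(a_k)\in F_{k+n-1}.
\]
By induction, $a_{k+jn}\in F_{k+jn-1}$ for all $j\geq1$. Hence each residue class modulo $n$ contains at most one $k$ for which $F_k/F_{k-1}$ is a proper algebraic extension. For all other $k$, this extension is trivial or simple transcendental.
\end{proof}

\section{Least types and definability}\label{sec:least}

\subsection{The o-minimal case}

Let $M$ be o-minimal. The $1$-types over a set $A$ are ordered as cuts: $r\leq s$ if every formula of $s$ that defines a downward closed set belongs to $r$. This is a linear order, because the $A$-definable downward closed sets form a chain and generate the Boolean algebra of $A$-definable subsets of the line. Each set $\{r:r\leq s\}$ is closed in $S_1(A)$.

We order $S_m(M)$ by induction on $m$, starting from the one-point space $S_0(M)$. For $p\in S_{m+1}(M)$, let $p'$ be its restriction to the first $m$ variables. If $b$ realizes $p'$, then $q\mapsto q(b,y)$ identifies $\{q:q'=p'\}$ with $S_1(Mb)$. Set
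\[
p\leq q\quad\Longleftrightarrow\quad p'<q',\ \text{ or }\ p'=q'\text{ and }p(b,y)\leq q(b,y).
\]
This does not depend on $b$. It defines a linear order, which is preserved by $\Aut(M)$.

\begin{lemma}\label{lem:min}
Every non-empty closed set $P\subseteq S_{m+1}(M)$ has a least element. Moreover $(\min P)'=\min P'$, where $P'=\{p':p\in P\}$.
\end{lemma}

\begin{proof}
The set $P'$ is closed, so by induction it has a least element. Let $b$ realize it. The fibre of $P$ over $\min P'$ is a non-empty closed set $Z\subseteq S_1(Mb)$. The sets $\{r\in Z:r\leq s\}$, for $s\in Z$, form a chain of non-empty closed sets. By compactness they have a common point, and this point is the least element of $P$.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $D$ be a cell and $q=\min[D]$. Then $q$ is definable, and $\dim(q)\geq\dim(p)$ for all $p\in[D]$.
\end{lemma}

\begin{proof}
We argue by induction on the number of variables, the case of $M^0$ being trivial. Let $D\subseteq M^{m+1}$ and let $(b,t)$ realize $q$. By Lemma \ref{lem:min}, $b$ realizes $q'=\min[D']$, and $\tp(t/Mb)$ is the least type containing $D_b$. So $t$ lies in every non-empty $Mb$-definable initial segment of $D_b$.

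Let $\theta(x,y,z)$ be a formula and $u\in M^{|z|}$. By o-minimality, either $\theta(b,y,u)$ or its negation holds throughout such a segment. Therefore $\theta(x,y,u)\in q$ if and only if $q'$ contains the formula
\[
\exists y\in D_x\ \forall w\in D_x\ \bigl(w\leq y\rightarrow\theta(x,w,u)\bigr).
\]
As $q'$ is definable, so is $q$.

Let $p\in[D]$. If the fibres of $D$ are points, then $\dim(q)=\dim(q')\geq\dim(p')=\dim(p)$. If they are open intervals, then $\{y\in D_b:y<t\}$ is a non-empty initial segment omitting $t$, so $t\notin\dcl(Mb)$. In this case $\dim(q)=\dim(q')+1\geq\dim(p')+1\geq\dim(p)$.
\end{proof}

This already gives the o-minimal result \cite[Proposition 2.3]{BCP}. We will not use it, but its proof is the model for the differential case.

\begin{proposition}
Every non-empty definable set $X\subseteq M^m$ contains a type of dimension $\dim(X)$ which is definable over a code for $X$.
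\end{proposition}

\begin{proof}
The types over $\U$ that contain $X$ and no set of smaller dimension form a non-empty closed set $P$. Let $p=\min P$ and choose a cell $D\subseteq X(\U)$ with $p\in[D]$. By Lemma \ref{lem:cell}, $\min[D]\in P$. Hence $p\leq\min[D]\leq p$, and $p$ is definable. Now apply Lemma \ref{lem:code} and restrict $p$ to $M$, which cannot lower its dimension.
\end{proof}

\subsection{The differential case}

From now on, $K$ and $\U$ are models of CODF.

\begin{lemma}\label{lem:mindelta}
Every non-empty closed set $P\subseteq S_n^\delta(K)$ contains a unique type $p$ such that $p_m\leq q_m$ for all $q\in P$ and all $m$.
\end{lemma}

\begin{proof}
Each set $P_m=\{q_m:q\in P\}$ is closed. By Lemma \ref{lem:min}, the closed sets $\{p\in P:p_m=\min P_m\}$ are non-empty and decrease with $m$. So they have a common point, which is unique by Lemma \ref{lem:jets}.
\end{proof}

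We call this type the \emph{least type} of $P$ and denote it by $\min P$. By uniqueness, every automorphism of $K$ that preserves $P$ fixes $\min P$.

\begin{proposition}\label{prop:main}
Let $X\subseteq K^n$ be definable, and let $\Sigma(x)$ be a set of quantifier-free $\Ld$-formulas over $K$ in which $<$ does not occur. Suppose that the closed set $P=\{q\in[X]:\Sigma\subseteq q\}$ is non-empty, and let $p=\min P$. Then every $p_m$ is definable in the ordered field $K$. In particular, $p$ is definable.
\end{proposition}

\begin{proof}
Let $a$ realize $p$. Since $p_m$ is a restriction of $p_{m+1}$, it is enough to treat large $m$. Put $c=(a_1,\dots,a_m)$. By quantifier elimination and Lemma \ref{lem:tail}, we may assume that $X$ is defined by $\varphi(x_1,\dots,x_m)$ for a quantifier-free $\Lor$-formula $\varphi$ over $K$, and that $K\langle a\rangle$ is purely transcendental over $K(c)$.

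Let $f_1,\dots,f_r$ generate the ideal of ordinary polynomials over $K$ that vanish at $c$. The semialgebraic subset of $K^m$ defined by
\[
\varphi\wedge f_1=0\wedge\dots\wedge f_r=0
\]
belongs to $p_m$, so it contains a cell $D$ with $p_m\in[D]$. We show that $p_m=\min[D]$. This suffices, by Lemmas \ref{lem:cell} and \ref{lem:jets}.

Let $b$ realize $\min[D]$. The $f_i$ vanish at $b$, so $c\mapsto b$ defines a surjection of $K$-algebras $K[c]\to K[b]$. A non-zero kernel would lower the transcendence degree, whereas $\trdeg(K(b)/K)\geq\trdeg(K(c)/K)$ by Lemma \ref{lem:cell}. Hence $c\mapsto b$ defines an isomorphism of fields $K(c)\to K(b)$ over $K$.

Pull the ordering of $K(b)$ back to $K(c)$, and extend it to the purely transcendental extension $K\langle a\rangle$. With this new ordering and its old derivation, $K\langle a\rangle$ is an ordered differential field extending $K$. By Theorem \ref{thm:singer} it embeds in a model of CODF, which is an elementary extension of $K$. Let $q\in S_n^\delta(K)$ be the type of $a$ in that model.

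By construction and quantifier elimination for real closed fields, $q_m=\tp(b/K)=\min[D]$. In particular $\varphi\in q_m$, so $q\in[X]$. Also $\Sigma\subseteq q$, because the differential field $K\langle a\rangle$ has not changed. Thus $q\in P$, and
\[
p_m\leq q_m=\min[D]\leq p_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take a monster model $\U\succ K$. The least type of $[X(\U)]\subseteq S_n^\delta(\U)$ is definable by Proposition \ref{prop:main}, with $\Sigma=\emptyset$. It is fixed by every automorphism preserving $X(\U)$, so it is $C$-definable by Lemma \ref{lem:code}. So is its restriction to $K$.
\end{proof}

\section{Elimination of imaginaries}\label{sec:EI}

We follow the strategy of \cite{Hru14}, as is done in \cite{BCP}, and use that real closed fields eliminate imaginaries \cite[Chapter 6]{vdD98}. Proposition \ref{prop:main} gives semialgebraic definitions directly. We can therefore do without the characterizations of definable types, due to Marker and Steinhorn and to Brouette, that are used in \cite[Section 3]{BCP}.

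\begin{theorem}[Point \cite{Poi11}]\label{thm:EI}
Every element of $\U^{eq}$ is interdefinable with a finite tuple from $\U$.
\end{theorem}

\begin{proof}
Let $e\in\U^{eq}$ correspond to a class $X$ of a $\emptyset$-definable equivalence relation on $\U^n$, and let $p=\min[X]$. By Proposition \ref{prop:main}, the set $d_{p_m}\theta$ is semialgebraic for every $m$ and every $\Lor$-formula $\theta$ without parameters. So it is coded, in the ordered field $\U$, by a tuple from $\U$. Let $B$ be the countable set of coordinates of these tuples. For an $\Ld$-automorphism $\sigma$ of $\U$, Lemma \ref{lem:jets} gives the first of the equivalences
\[
\sigma\text{ fixes }B\text{ pointwise}\iff\sigma(p)=p\iff\sigma(X)=X.
\]
The second holds because $\sigma(p)=\min[\sigma(X)]$ and distinct classes are disjoint. Hence $B\subseteq\dcl^{eq}(e)$ and $e\in\dcl^{eq}(B)$, and finitely many elements of $B$ suffice to define $e$.
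\end{proof}

\section{$\delta$-dimension and least types}\label{sec:dim}

The $\delta$-dimension was introduced in \cite{BMR09}. As in \cite[Section 4]{BCP}, we work with its description by differential transcendence degree (see also \cite{GP12}). For $J\subseteq\{1,\dots,n\}$, write $x_J=(x_j)_{j\in J}$ and let $K\{x_J\}$ be the ring of differential polynomials in $x_J$. Call $a_J$ \emph{independent over $K$} if no non-zero element of $K\{x_J\}$ vanishes at it. The differential transcendence degree of $K\langle a\rangle$ over $K$ is the largest size of such a set $J$.

For a non-empty definable set $X\subseteq K^n$, the number $\dd(X)$ is the maximum of this degree over all points $a$ of $X$ in elementary extensions of $K$. For $p\in S_n^\delta(K)$, one puts
\[
\dd(p)=\min\{\dd(Y):p\in[Y]\}.
\]
The least type of $X$ need not have full dimension: for $X=\{x:x\geq0\}$ it is the type of $0$. This is the reason for allowing a set $\Sigma$ in Proposition \ref{prop:main}.

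\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $d=\dd(X)$ and take a monster model $\U\succ K$. Let $\Sigma(x)$ consist of all formulas
\[
\bigvee_{|J|=d}f_J(x_J)\neq0,\qquad\text{where }f_J\in\U\{x_J\}\setminus\{0\}\text{ for each }J.
\]
A tuple $a$ satisfies $\Sigma$ exactly when some $a_J$ with $|J|=d$ is independent over $\U$. The set $\Sigma$ is invariant under $\Aut(\U)$ and does not involve $<$.

We check that $\Sigma$ is consistent with $X$. By the choice of $d$, there is a set $J$ of size $d$ such that no non-zero element of $K\{x_J\}$ vanishes on all of $X$. For differential polynomials of bounded order and degree this is a first-order statement over $K$, so it also holds in $\U$. Taking products, we see that the conditions $f(x_J)\neq0$, for $f\in\U\{x_J\}\setminus\{0\}$, are finitely satisfiable in $X(\U)$. Together they imply $\Sigma$.

Let $q$ be the least type over $\U$ containing $X$ and $\Sigma$. It is definable by Proposition \ref{prop:main}, and it is fixed by every automorphism preserving $X(\U)$. By Lemma \ref{lem:code} it is $C$-definable, and so is its restriction $p$ to $K$. A realization of $q$ has $d$ coordinates which are independent over $\U$, hence over $K$. So every definable set in $p$ has $\delta$-dimension at least $d$. Since $X$ is one of these sets, $\dd(p)=d$.
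\end{proof}

\begin{remark}
The same proof gives Theorems \ref{thm:A} and \ref{thm:B} for ordered fields with $s$ commuting derivations, where Theorem \ref{thm:singer} is replaced by its analogue from \cite{Riv06}. List the derivatives of $x_1,\dots,x_n$ in an orderly ranking, so that $v$ precedes $\delta_jv$, and $\delta_jv$ precedes $\delta_jw$ whenever $v$ precedes $w$. Only Lemma \ref{lem:tail} needs a comment. Its computation shows that if a term is algebraic over its predecessors, then each of its proper derivatives is rational over its own predecessors. The terms that give proper algebraic extensions therefore form $n$ antichains in $\N^s$, and these are finite by Dickson's lemma.
\end{remark}

\end{document}
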